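\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\TML}{\mathsf{TML}}
\newcommand{\PTML}{\mathsf{PTML}}
\newcommand{\FOML}{\mathsf{FOML}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\md}{\mathsf{md}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\title{A short decidability proof for two variable Term Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In term modal logic ($\TML$), modalities are indexed by variables that range
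over agents and can be quantified, as in $\forall x\exists y\,\Diamond_x P(y)$.
Padmanabha and Ramanujam proved that its two variable fragment is decidable in
2-$\EXPSPACE$, by showing that doubly exponentially many agents suffice. We give
a short, direct proof that needs no normal form and no translation between
logics. It produces models of singly exponential size, and so shows that the
fragment is $\NEXP$-complete. This holds over both increasing and constant agent
models.
\end{abstract}

\section{Introduction}

A multi-modal language usually comes with a list of agents chosen in advance.
Term modal logic ($\TML$), due to Fitting, Thalmann and Voronkov \cite{FTV},
leaves that choice to the model. The agents form a first order domain, and a
variable can serve both as the argument of a predicate and as the index of a
modality. For instance,
\[
\forall x\exists y\,\big(\Diamond_x P(y)\land\Box_y\neg P(x)\big)
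\]
says that every agent suspects $P$ of somebody who is sure that the first agent
lacks $P$.

Full $\TML$ is undecidable, and so is its fragment $\PTML$, in which all atoms
are propositions \cite{PRmonodic}. Limiting the number of variables is a
classical way to recover decidability: two variable first order logic ($\FO^2$)
has the finite model property \cite{Mortimer}, with models of exponential size
\cite{GKV}. For first order modal logic ($\FOML$) this is not enough \cite{KKZ},
and one imposes a further condition such as monodicity, which allows at most one
free variable under a modality \cite{WZ}.

Padmanabha and Ramanujam \cite{PR19} discovered that $\TML$ needs no further
condition. Their theorem says that $\TML^2$, the two variable fragment without
constants or equality, has the \emph{bounded agent property}, and that its
satisfiability problem is in 2-$\EXPSPACE$. The proof translates $\TML^2$ into
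$\PTML^2$ and converts the result into a normal form combining those of Fine and
Scott. It then rebuilds a tree model from the leaves upwards, with doubly
exponentially many agents, inserting the agents of each world into the subtrees
already built. They note a $\NEXP$ lower bound and leave the gap open. The result
also appears in the journal article \cite{PR23}; our comparisons refer to the
text of \cite{PR19}.

\medskip

In this paper we build the small model in one pass from the root downwards,
working with the given formula as it stands. Arrange the types of pairs of agents
at a world in a square table. The proof rests on two facts about this table.
\begin{itemize}
\item A modality indexed by the agent $c$ is evaluated only at pairs containing
$c$. So a $c$-successor has to respect a single row of the table, and it is
enough that each row of the new table, taken by itself, comes from the given
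model.
\item Although there can be doubly exponentially many different rows, they need
not all be kept. One representative for each \emph{entry} can serve as the
witness for every row in which that entry occurs.
\end{itemize}
For a formula of length $n$ we obtain a model with $2^{O(n)}$ agents and
$2^{O(n^2)}$ worlds. This implies the theorem of \cite{PR19} and closes its
complexity gap. We know of no earlier proof of the $\NEXP$ upper bound.

Several ingredients are borrowed. Rows, and the special role of the agent on the
incoming edge, are already present in the 1-types of \cite{PR19}. The cyclic
arrangement of witnesses in three levels is due to Gr\"adel, Kolaitis and Vardi
\cite{GKV} and is also used in \cite{PR19}. Our trees labelled by types are in
the spirit of quasimodels \cite{WZ}, and keeping one successor for each diamond
is the standard selection method \cite{BRV}. The only result that we use without
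proof is the lower bound for $\FO^2$, which plays no part in decidability.

\section{$\TML$ syntax and semantics}

We work with the logic of \cite{PR19}, restricted from the outset to the
variables $x$ and $y$. Predicates may have any arity, those of arity $0$ being
propositions. There is no equality, and variables are the only terms.

\begin{definition}[$\TML^2$ syntax]
Formulas are generated by
\[
\phi ::= P(\bar z)\mid\neg\phi\mid(\phi\land\phi)\mid\exists z\,\phi\mid\Diamond_z\phi
\]
where $z\in\{x,y\}$ and $\bar z$ is a tuple over $\{x,y\}$ whose length is the
arity of $P$.
\end{definition}

We treat $\lor$, $\forall z$ and $\Box_z$ as the usual abbreviations, which
changes the length $|\phi|$ by at most a constant factor. The modal depth
$\md(\phi)$ is the greatest nesting depth of modalities in $\phi$.

\begin{definition}[$\TML$ structure]
An \emph{increasing agent model}, or simply a \emph{model}, is a tuple
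$M=(W,D,\delta,R,\rho)$. Here $W$ (the worlds) and $D$ (the agents) are non-empty
countable sets, and $R\subseteq W\times D\times W$. Each world $w$ has a
non-empty set $\delta(w)\subseteq D$ of live agents, and $(w,a,v)\in R$ implies
$a\in\delta(w)\subseteq\delta(v)$. For $P$ of arity $m$ we have
$\rho(w,P)\subseteq\delta(w)^m$. In a \emph{constant agent model}, $\delta(w)=D$
for every $w$.
\end{definition}

Let $\bar z[a,b]$ be the tuple obtained from $\bar z$ by putting $a$ for $x$ and
$b$ for $y$.

\begin{definition}[$\TML^2$ semantics]
For $a,b\in\delta(w)$, we write $M,w\models\phi[a,b]$ if $\phi$ holds at $w$
under $x\mapsto a$, $y\mapsto b$. The Boolean clauses are the usual ones, and
\[
\begin{array}{|lcl|}
\hline
M,w\models P(\bar z)[a,b] &\Leftrightarrow& \bar z[a,b]\in\rho(w,P)\\
M,w\models \exists y\,\phi\,[a,b] &\Leftrightarrow&
   M,w\models\phi[a,b']\text{ for some }b'\in\delta(w)\\
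M,w\models \Diamond_x\phi\,[a,b] &\Leftrightarrow&
   M,v\models\phi[a,b]\text{ for some $v$ with }(w,a,v)\in R\\
\hline
\end{array}
\]
The clauses for $\exists x$ and $\Diamond_y$ are symmetric. A formula is
\emph{satisfiable} if it holds for some $M,w,a,b$.
\end{definition}

Let $\phi^*$ be the result of exchanging $x$ and $y$ throughout $\phi$, including
bound occurrences and modal indices. It has the same length and modal depth as
$\phi$, and $M,w\models\phi^*[a,b]$ iff $M,w\models\phi[b,a]$. For a set $s$ of
formulas, put $s^*=\{\phi^*\mid\phi\in s\}$.

\section{Two variable fragment}

Throughout this section, fix a formula $\theta$ of length $n$ and modal depth
$h$, and a model $M=(W,D,\delta,R,\rho)$. Let $\Phi$ consist of the subformulas
of $\theta$ and of $\theta^*$, and let $K=3\cdot2^{|\Phi|}$. Then $\Phi^*=\Phi$,
$|\Phi|\le2n$ and $K\le3\cdot4^n$.

\subsection{Types and copies}

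\begin{definition}[Type and row]
For $w\in W$ and $a,b\in\delta(w)$, let
\[
\tp_w(a,b)=\{\psi\in\Phi\mid M,w\models\psi[a,b]\},\qquad
\Row_w(a)=\{\tp_w(a,b')\mid b'\in\delta(w)\}.
\]
\end{definition}

Note that $\tp_w(b,a)=\tp_w(a,b)^*$. A world of the small model will be a table
of types in which every agent $c$ imitates some agent $\ell(c)$ of $M$.

\begin{definition}[Copy]
A \emph{copy} of the world $w$ on a non-empty set $C$ is a map
$t:C\times C\to2^\Phi$, together with a labelling $\ell:C\to\delta(w)$, such that
for all $c,e\in C$:
\begin{itemize}
\item[(C1)] $t(e,c)=t(c,e)^*$;
\item[(C2)] $t(c,c)=\tp_w(\ell(c),\ell(c))$;
\item[(C3)] $\{t(c,d)\mid d\in C\}=\Row_w(\ell(c))$.
\end{itemize}
\end{definition}

We do not ask that $t(c,e)=\tp_w(\ell(c),\ell(e))$. However, by (C2) and (C3),
each $c\in C$ has a \emph{view}: a map $f:C\to\delta(w)$ with $f(c)=\ell(c)$ and
\[
t(c,d)=\tp_w(f(c),f(d))\quad\text{for all }d\in C.
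\]
Different agents may have different views.

The next lemma says that any finite family of agents at a world can be completed
to a copy by adding $K$ more.

\begin{lemma}\label{lem:ext}
Let $w\in W$, let $C\subseteq C'$ be finite sets with $|C'\setminus C|=K$, and
let $f:C\to\delta(w)$ be any map. There is a copy $t$ of $w$ on $C'$ whose
labelling extends $f$, and such that $t(c,e)=\tp_w(f(c),f(e))$ for all
$c,e\in C$.
\end{lemma}

\begin{proof}
Identify $C'\setminus C$ with $2^\Phi\times\Z_3$. Give $(s,i)$ the \emph{level}
$i$, and give the members of $C$ the level $0$. For each $s\subseteq\Phi$ choose
$b_s\in\delta(w)$ such that $s=\tp_w(a,b_s)$ for some $a$; if $s$ is not the type
of any pair at $w$, choose $b_s$ arbitrarily. Extend $f$ to $\ell$ by
$\ell(s,i)=b_s$.

For $c\in C'$ of level $i$ and $s\in\Row_w(\ell(c))$, call $e=(s,i+1)$ the
\emph{$s$-witness} of $c$, and set
\[
t(c,e)=s,\qquad t(e,c)=s^*.
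\]
On all remaining pairs set $t(c,e)=\tp_w(\ell(c),\ell(e))$.

A witness of $c$ lies one level above $c$, modulo $3$. So no element is its own
witness, and no two elements are witnesses of each other. Hence $t$ is well
defined and satisfies (C1) and (C2). No witness lies in $C$, so $t$ has the
required values on $C\times C$.

For (C3), the witnesses of $c$ supply every member of $\Row_w(\ell(c))$.
Conversely, $t(c,e)\in\Row_w(\ell(c))$ is immediate from the definition, unless
$c$ is the $s$-witness of $e$ for some $s$. In that case $\ell(c)=b_s$ and
$s=\tp_w(a,b_s)$ for some $a$, so $t(c,e)=s^*=\tp_w(b_s,a)\in\Row_w(\ell(c))$.
\end{proof}

\subsection{Bounded agent property}

A copy takes care of atoms, connectives and quantifiers. To take care of
modalities, we arrange copies in a tree.

\begin{definition}[Tree of copies]
A \emph{tree of copies} is a finite tree of height at most $h$ in which each node
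$u$ carries a copy $t_u$ of some world of $M$ on a finite set $C_u$. Each edge
from a node $u$ to a child $u'$ has a label $c\in C_u$, and we call $u'$ a
\emph{$c$-child} of $u$. We require that $C_u\subseteq C_{u'}$ along edges, and
that for all $u$ of depth less than $h$, all $c,e\in C_u$ and all
$\Diamond_x\psi\in\Phi$,
\begin{equation}
\Diamond_x\psi\in t_u(c,e)\quad\text{iff}\quad
\psi\in t_{u'}(c,e)\text{ for some $c$-child $u'$ of $u$.}
\tag{$\Diamond$}
\end{equation}
\end{definition}

Such a tree defines a model $N$. Its worlds are the nodes, its agent set is
$\bigcup_uC_u$, its accessibility relation is the set of labelled edges, and
\[
\delta^N(u)=C_u,\qquad
\rho^N(u,P)=\{\bar z[c,e]\mid c,e\in C_u,\ P(\bar z)\in t_u(c,e)\}.
\]

\begin{lemma}\label{lem:truth}
Let $u$ be a node of depth $k$ in a tree of copies, and let $\psi\in\Phi$ with
$\md(\psi)\le h-k$. For all $c,e\in C_u$, we have $N,u\models\psi[c,e]$ iff
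$\psi\in t_u(c,e)$.
\end{lemma}

\begin{proof}
We use induction on the length of $\psi$. By (C1), the statements for $\psi$ and
$\psi^*$ are equivalent, so the cases $\exists x$ and $\Diamond_y$ follow from
the cases $\exists y$ and $\Diamond_x$. Let $t=t_u$ be a copy of $w$ with
labelling $\ell$.

For an atom $P(\bar z)$, it suffices to check that whether $P(\bar z)\in t(c,e)$
depends only on $P$ and the tuple $\bar z[c,e]$. If this tuple has two distinct
entries, then it determines $\bar z,c,e$ up to simultaneously exchanging $x$ with
$y$ and $c$ with $e$, and (C1) applies. Otherwise, $P(\bar z)\in t(c,e)$ iff the
image of the tuple under $\ell$ is in $\rho(w,P)$. This follows from (C3) if $y$
does not occur in $\bar z$, from (C1) and (C3) if $x$ does not occur, and from
(C2) if both occur, since then $c=e$.

The cases $\neg$ and $\land$ hold because, by (C3), $t(c,e)=\tp_w(\ell(c),b)$ for
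some $b$.

For the same reason, $\exists y\,\chi\in t(c,e)$ iff some member of
$\Row_w(\ell(c))$ contains $\chi$. By (C3), this holds iff $\chi\in t(c,d)$ for
some $d\in C_u$, which by induction is equivalent to
$N,u\models\exists y\,\chi\,[c,e]$.

Finally, for $\Diamond_x\chi$ we have $k<h$ and $\md(\chi)\le h-(k+1)$. Apply
$(\Diamond)$ and the induction hypothesis at the children of $u$.
\end{proof}

\begin{theorem}\label{thm:main}
Every satisfiable $\TML^2$ formula $\theta$ of length $n$ and modal depth $h$ is
satisfiable in a model with at most $2+3(h+1)4^n$ agents and $2^{O(n^2)}$ worlds.
\end{theorem}

\begin{proof}
Suppose $M,r\models\theta[a_1,a_2]$, and let $C_k=\{1,\ldots,2+(k+1)K\}$. We
build a tree of copies in which the nodes of depth $k$ carry copies on $C_k$. For
the root, apply Lemma~\ref{lem:ext} to $r$ and the map $1\mapsto a_1$,
$2\mapsto a_2$. This gives a copy on $C_0$ whose entry at $(1,2)$ contains
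$\theta$.

Let $u$ be a node of depth $k<h$, carrying a copy $t$ of $w$. For all
$c,e\in C_k$ and each $\Diamond_x\psi\in t(c,e)$ we add one $c$-child, as
follows. Let $f$ be a view of $c$, and let $a=f(c)$. Then
$M,w\models\Diamond_x\psi\,[a,f(e)]$, so there is a world $v$ with $(w,a,v)\in R$
and $M,v\models\psi[a,f(e)]$. As $\delta(w)\subseteq\delta(v)$, we can apply
Lemma~\ref{lem:ext} to $v$ and $f$. The child carries the resulting copy $t'$ of
$v$ on $C_{k+1}$. For every $d\in C_k$ we now have
\begin{equation}\label{eq:step}
t(c,d)=\tp_w(a,f(d))\qquad\text{and}\qquad t'(c,d)=\tp_v(a,f(d)).
\end{equation}
Taking $d=e$ gives $\psi\in t'(c,e)$, which proves $(\Diamond)$ from left to
right. Since $(w,a,v)\in R$, the equations \eqref{eq:step} also show that
$\chi\in t'(c,d)$ implies $\Diamond_x\chi\in t(c,d)$, for all $d\in C_k$ and all
$\Diamond_x\chi\in\Phi$. Every child of $u$ arises in this way, so $(\Diamond)$
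also holds from right to left.

By Lemma~\ref{lem:truth}, $\theta[1,2]$ holds at the root of $N$. All agents
belong to $C_h$. The tree has height at most $h\le n$, and each node has at most
$|\Phi|\,|C_h|^2=2^{O(n)}$ children.
\end{proof}

The theorem applies in particular to $\PTML^2$ sentences, whether in normal form
or not, so it includes the bounded agent property of \cite{PR19}.

\begin{corollary}\label{cor:nexp}
Satisfiability for $\TML^2$ is $\NEXP$-complete. In particular, it is decidable
in 2-$\EXPSPACE$.
\end{corollary}

\begin{proof}
Guess a model within the bounds of Theorem~\ref{thm:main}. By the definition of
$\rho^N$, it suffices to list at most $|\Phi|\,|C_h|^2$ atomic facts for each
world. Then evaluate the subformulas of $\theta$, shortest first, at every world
and every pair of live agents. All this takes time $2^{O(n^2)}$.

The lower bound is the one noted in \cite{PR19}. The formulas without modalities
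are those of $\FO^2$ without equality, whose satisfiability problem is
$\NEXP$-hard \cite{Furer} (see also \cite{GKV}).
\end{proof}

\subsection{Constant agent models}

The proof of the main theorem is complete. As a supplement, we show that the
construction also works when the agent set is not allowed to grow. We start with
many duplicates of each agent, and at every step some of the duplicates take over
the roles of the $K$ new agents. Duplication is a familiar device in logics
without equality; the model extension of \cite{PR19} is an instance.

\begin{theorem}\label{thm:const}
If a $\TML^2$ formula $\theta$ of length $n$ is satisfiable in a constant agent
model, then it is satisfiable in one with $2^{O(n^2)}$ agents and $2^{O(n^3)}$
worlds. Satisfiability over constant agent models is $\NEXP$-complete.
\end{theorem}

\begin{proof}
Let $M$ be a constant agent model in which $\theta$ is satisfied, and let $C_k$
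be as in the proof of Theorem~\ref{thm:main}. Put $m_k=(K+1)^{h-k+1}$ and fix a
set $E$ of size $m_0|C_0|$. A node of depth $k$ will be specified by a copy $t$
of some world $w$ on $C_k$, with labelling $\ell$, and a map $\pi:E\to C_k$ all
of whose fibres have at least $m_k$ elements. The node carries the table
$(c,e)\mapsto t(\pi c,\pi e)$ with labelling $\ell\circ\pi$. This is a copy of
$w$ on $E$, since $\pi$ is onto. At the root, take $t$ as before and any $\pi$
with fibres of size $m_0$.

At a node of depth $k<h$, we add one $c$-child for all $c,e\in E$ and each
$\Diamond_x\psi\in t(\pi c,\pi e)$. Obtain $a$, $v$ and $t'$ as in the proof of
Theorem~\ref{thm:main}, for the pair $(\pi c,\pi e)$. Note that $\pi c$ has the
label $a$ in both $t$ and $t'$. Let $d\in C_{k+1}\setminus C_k$. Applying (C3)
first to $t'$ and then to $t$, we find $b\in\delta(v)=\delta(w)$ and
$d^\circ\in C_k$ such that
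\begin{equation}\label{eq:new}
t(\pi c,d^\circ)=\tp_w(a,b)\qquad\text{and}\qquad t'(\pi c,d)=\tp_v(a,b).
\end{equation}
For each of these $K$ elements $d$ in turn, take $m_{k+1}$ members of
$E\setminus\{c,e\}$ that are still mapped to $d^\circ$, and map them to $d$
instead. This is possible because every fibre of $\pi$ has at least
$(K+1)m_{k+1}\ge Km_{k+1}+2$ elements. All fibres of the resulting map
$\pi':E\to C_{k+1}$ have at least $m_{k+1}$ elements. The child is specified by
$t'$ and $\pi'$.

As $c$ and $e$ were not moved, $\psi\in t'(\pi'c,\pi'e)$. Moreover, for every
$g\in E$ there is an agent $b$ with
\[
t(\pi c,\pi g)=\tp_w(a,b)\qquad\text{and}\qquad t'(\pi'c,\pi'g)=\tp_v(a,b),
\]
by \eqref{eq:new} if $g$ was moved and by \eqref{eq:step} otherwise. Since
$(w,a,v)\in R$, it follows that $\chi\in t'(\pi'c,\pi'g)$ implies
$\Diamond_x\chi\in t(\pi c,\pi g)$ whenever $\Diamond_x\chi\in\Phi$. So
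$(\Diamond)$ holds in both directions. By Lemma~\ref{lem:truth}, $\theta$ holds
at the root for any pair of agents mapped there to $(1,2)$.

Every world has the agent set $E$, of size $2^{O(n^2)}$, and at most
$|\Phi|\,|E|^2$ children. The complexity bounds follow as in
Corollary~\ref{cor:nexp}.
\end{proof}

\subsection{Example}

To see why each agent needs a view of its own, take the sentence
$\theta=\forall x\exists y\,(\Diamond_xP(y)\land\Box_y\neg P(x))$ from the
introduction. Let $M$ be the constant agent model with
\begin{itemize}
\item $D=\Z$ and $W=\{r\}\cup\{v_a\mid a\in\Z\}$;
\item $R=\{(r,a,v_a)\mid a\in\Z\}$;
\item $\rho(r,P)=\emptyset$ and $\rho(v_a,P)=\{b\mid b>a\}$.
\end{itemize}
The quantifier free part of $\theta$ holds of $(a,b)$ at $r$ exactly when $a<b$.
So $\theta$ is true at $r$, but becomes false if we merely discard all but
finitely many agents.

Three types occur at $r$, namely $s_<$, $s_=$ and $s_>$, according to the order
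of the pair, and every row contains all three. A copy of $r$, smaller than the
one supplied by Lemma~\ref{lem:ext}, is given on $\Z_3$ by $\ell(c)=0$ and
\[
t(c,c+1)=s_<,\qquad t(c,c)=s_=,\qquad t(c,c-1)=s_>.
\]
No single map from $\Z_3$ to $\Z$ induces this table, because $<$ has no cycles.
Yet each $c$ has a view, which sends $c-1,c,c+1$ to $-1,0,1$. A $c$-child
imitates $v_0$ through this view, so among the three inherited agents it makes
$P$ true of $c+1$ alone. In this example the children need no further agents. We
obtain a model with three agents and four worlds, in which $y=x+1$ witnesses
$\theta$.

\section{Discussion}

Satisfiability for $\TML^2$ has the same complexity as for $\FO^2$, and a single
lemma about tables, applied once at each node of a tree, supplies the small
model.

The proof shows where the restrictions on the language enter. A modality indexed
by a constant could be evaluated at every pair of agents. One successor would
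then have to respect all rows at once, and a view would no longer suffice. With
equality the atomic case of Lemma~\ref{lem:truth} fails, since two distinct
agents can receive a type of the form $\tp_w(a,a)$. Neither restriction can be
dropped from Theorem~\ref{thm:main}: one constant makes the logic undecidable,
and equality destroys the finite model property \cite{PR23}.

Our bound on the number of agents is $2^{O(n)}$ for increasing agent models and
$2^{O(n^2)}$ for constant agent models. We do not know whether the second bound
can be lowered to match the first.

\end{document}
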